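\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\title{Long time behaviour of Maxwell's equations in heterogeneous
dissipative Lorentz materials: a resolvent approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the energy decay for Maxwell's equations in $\R^3$ filled with a weakly dissipative generalized Lorentz material. For constant coefficients, Cassier, Joly and Rosas Mart\'inez obtained optimal polynomial rates under two irreducibility assumptions. We remove these assumptions and let all the coefficients depend on the position. For smooth coefficients, all solutions orthogonal to the time-harmonic ones decay if and only if the real poles and zeros of the permittivity and permeability are independent of the position. In that case the high frequency rates $t^{-m}$ and $t^{-m/2}$ of the homogeneous theory persist and are optimal in every medium. The low frequency rate $t^{-p-3/2}$ holds when $p$ is below a De Giorgi--Nash exponent of the medium, and fails above it. We also obtain decay rates for bounded measurable coefficients.
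\end{abstract}

\section{Introduction}
\subsection{Motivation}

We consider, for $x\in\R^3$ and $t>0$, the system
\begin{equation}\label{system}
\left\{\begin{aligned}
&\varepsilon_0\partial_tE-\curl H+\varepsilon_0\sum_{j=1}^{N_e}\Omega_{e,j}^2\partial_tP_j=0,
&&\partial_t^2P_j+\alpha_{e,j}\partial_tP_j+\omega_{e,j}^2P_j=E,\\
&\mu_0\partial_tH+\curl E+\mu_0\sum_{\ell=1}^{N_m}\Omega_{m,\ell}^2\partial_tM_\ell=0,
&&\partial_t^2M_\ell+\alpha_{m,\ell}\partial_tM_\ell+\omega_{m,\ell}^2M_\ell=H.
\end{aligned}\right.
\end{equation}
All the coefficients are bounded measurable real functions of $x$. The following assumptions hold throughout.
\begin{itemize}
\item $\varepsilon_0$ and $\mu_0$ are symmetric, uniformly positive definite matrices. The $\Omega$'s and $\omega$'s are scalar and bounded below by a positive constant.
\item Each oscillator $P_j$ or $M_\ell$ is either \emph{undamped} ($\alpha\equiv0$) or \emph{damped} ($\inf\alpha>0$). Two undamped oscillators of the same family do not have the same frequency function (otherwise one merges them).
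\item \emph{Weak dissipation:} at least one oscillator is damped. Replacing $(E,H)$ by $(H,-E)$ if necessary, we assume that $P_1$ is damped. The value $N_m=0$ is allowed.
\end{itemize}
The medium is \emph{smooth} if all derivatives of the coefficients are bounded, and \emph{homogeneous} if the coefficients are constant. With $q_{e,j}(\omega)=\omega^2+i\alpha_{e,j}\omega-\omega_{e,j}^2$, and $q_{m,\ell}$ defined likewise, its permittivity and permeability are
\[
\varepsilon(x,\omega)=\varepsilon_0\Big(1-\sum_j\frac{\Omega_{e,j}^2}{q_{e,j}(\omega)}\Big),\qquad
\mu(x,\omega)=\mu_0\Big(1-\sum_\ell\frac{\Omega_{m,\ell}^2}{q_{m,\ell}(\omega)}\Big).
\]
We call $\mu$ \emph{lossless} if no magnetic oscillator is damped, and \emph{lossy} otherwise.

The closest work is that of Cassier, Joly and Rosas Mart\'inez \cite{CJR2}, which follows \cite{CJR1} and is surveyed in \cite{CJ}. It concerns homogeneous isotropic media satisfying two irreducibility assumptions:
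\begin{itemize}
\item[$(\mathrm H_1)$] two polynomials $q$ of the same family have no common root;
\item[$(\mathrm H_2)$] no complex zero of $\varepsilon$ is a pole of $\mu$, and conversely.
\end{itemize}
For divergence free $H^m$ data whose Fourier transform is $O(|k|^p)$, Theorem 1.10 of \cite{CJR2} bounds the energy by $t^{-m}+t^{-p-3/2}$, or by $t^{-m/2}+t^{-p-3/2}$ in a so-called critical configuration. The proof diagonalizes the system for each wave vector $k$, so it requires constant coefficients. Here we recover this theorem without $(\mathrm H_1)$ and $(\mathrm H_2)$, extend it to heterogeneous media, and identify the two ways in which heterogeneity can destroy it.

In bounded domains, polynomial rates were derived from resolvent estimates by Nicaise \cite{N} and by Nicaise and Pignotti \cite{NP}. For Lorentz materials these results need every oscillator to be damped. The spectrum of heterogeneous lossy Drude media is studied in \cite{FM}.

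Several of our tools come from other contexts. The passage from resolvent bounds to decay adapts \cite{BT,BCT}. The use of the scalar De Giorgi--Nash theorem for Maxwell-type systems is known from regularity theory \cite{KK,Al}. Our negative results use the weights of Combes and Thomas \cite{CT}, a coefficient of Meyers' type \cite{Me}, and the phase mixing familiar from inhomogeneous cold plasmas \cite{Ba}.

The rest of this section gives the setting and the results. Section \ref{sec:res} splits the solution into pieces attached to finitely many time frequencies. These are estimated in Sections \ref{sec:HF} and \ref{sec:LF}, and the theorems are proved in Section \ref{sec:proofs}. Two elliptic lemmas are left to the appendix.

\subsection{The evolution problem in a heterogeneous Lorentz medium}

Set $a_j=\varepsilon_0\Omega_{e,j}^2$ and $b_\ell=\mu_0\Omega_{m,\ell}^2$. Let $\cH$ be the space of states $U=(E,H,P_j,\dot P_j,M_\ell,\dot M_\ell)$ with components in $L^2(\R^3;\mathbb C^3)$, with the energy norm
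\begin{align*}
\|U\|^2={}&(\varepsilon_0E,E)+\sum(a_j\omega_{e,j}^2P_j,P_j)+\sum(a_j\dot P_j,\dot P_j)\\
&+(\mu_0H,H)+\sum(b_\ell\omega_{m,\ell}^2M_\ell,M_\ell)+\sum(b_\ell\dot M_\ell,\dot M_\ell).
\end{align*}
We call $P_j,M_\ell$ the positions and $\dot P_j,\dot M_\ell$ the velocities. System \eqref{system} reads $\partial_tU+iAU=0$, where $D(A)=\{U\in\cH:\curl E,\curl H\in L^2\}$ and
\begin{align*}
AU=i\Big(&\varepsilon_0^{-1}\curl H-\sum\Omega_{e,j}^2\dot P_j,\ -\mu_0^{-1}\curl E-\sum\Omega_{m,\ell}^2\dot M_\ell,\\
&\dot P_j,\ E-\alpha_{e,j}\dot P_j-\omega_{e,j}^2P_j,\ \dot M_\ell,\ H-\alpha_{m,\ell}\dot M_\ell-\omega_{m,\ell}^2M_\ell\Big).
\end{align*}
This is a bounded perturbation of a selfadjoint operator, and
\begin{equation}\label{diss}
-\operatorname{Im}(AU,U)=\cD(U):=\sum(\alpha_{e,j}a_j\dot P_j,\dot P_j)+\sum(\alpha_{m,\ell}b_\ell\dot M_\ell,\dot M_\ell).
\end{equation}
Hence $S(t)=e^{-itA}$ is a contraction semigroup. We write $U(t)=S(t)U_0$.

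Eigenvectors with real eigenvalues give time-harmonic solutions. Let $\cH_0$ be their closed span and let $\cH_\perp$ be its orthogonal complement. For a contraction semigroup, $\ker(A-s)=\ker(A^*-s)$ when $s$ is real, so both spaces are invariant.

\medskip\noindent\textbf{Notation.} Constants in $\lesssim$ depend only on the medium and on the exponents involved. For a field $F$, $O(F)$ is a field bounded pointwise by $C|F|$, and $\|F\|_B$ is the norm in $L^2(B)$. Balls are denoted by $B_r(y)$ or $B_r$.

\subsection{Statement of the main results}
\subsubsection{The energy decay rate}

\begin{Def}
The medium is \emph{rigid} if
\begin{itemize}
\item[$(\mathrm R_1)$] the frequency of each undamped oscillator is independent of $x$;
\item[$(\mathrm R_2)$] when $\mu$ is lossless, the $\Omega_{m,\ell}$ are independent of $x$.
\end{itemize}
\end{Def}
This says that the real poles and zeros of $\varepsilon(x,\cdot)$ and $\mu(x,\cdot)$ do not move with $x$. Homogeneous media are rigid, and so are all media whose oscillators are all damped.

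For a rigid medium, let $\cP_e$ and $\cP_m$ be the sets of \emph{real} poles of $\varepsilon$ and $\mu$, and let $\cZ$ be the set of \emph{real} zeros of $\mu$. These sets are finite and do not contain $0$. The set $\cZ$ is empty if $\mu$ is lossy or $N_m=0$. We put $\cZ_0=\{0\}\cup(\cZ\setminus\cP_e)$.

\begin{Def}
The set of \emph{critical poles} is $\cP_c=\cP_e\setminus(\cP_m\cup\cZ)$ if $\mu$ is lossless, and $\cP_c=\varnothing$ otherwise. We set $\nu=2$ if $\cP_c\ne\varnothing$, and $\nu=1$ otherwise.
\end{Def}

A bounded matrix field $\kappa$ is called elliptic if a constant complex multiple of it has uniformly positive definite Hermitian part. Let $\beta(\kappa)$ be the supremum of the numbers $\beta$ for which there is $C$ such that
\begin{equation}\label{DG}
\|\nabla\phi\|_{B_r(y)}\le C\,(r/R)^{\beta+1/2}\,\|\nabla\phi\|_{B_R(y)}
\end{equation}
for all $y$, all $1\le r\le R$ and all $\phi\in H^1(B_R(y))$ with $\dv\kappa\nabla\phi=0$. It is the large scale H\"older exponent of this equation. The \emph{exponent of the medium} is
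\[
\beta_*=\min\Big\{\beta(\mu(\cdot,0)),\ \min_{z\in\cZ_0}\beta(\varepsilon(\cdot,z))\Big\}.
\]
For $z\neq0$, the field $\varepsilon(\cdot,z)$ is elliptic because $P_1$ is damped, so that $\operatorname{Im}(z\varepsilon(\cdot,z))\ge c>0$. By Lemma \ref{lem:beta}, $-1/2<\beta_*\le1$. Moreover $\beta_*>0$ if $\cZ_0=\{0\}$, and $\beta_*=1$ for homogeneous or smooth periodic media.

We measure the localization of the data, for $p\ge0$, by the weighted $L^1$-type quantity
\[
N_p(U)=\inf_{y\in\R^3}\int_{\R^3}(1+|x-y|)^p\,\|U\|_{B_1(x)}\,dx .
\]

\begin{Thm}\label{thm:decay}
Let the medium be rigid and let $U_0\in\cH_\perp$. Then $\|U(t)\|\to0$. Moreover, let $m>0$, $p\ge0$ and $t\ge1$.
\begin{enumerate}
\item If the medium is smooth, then for every $\gamma$ with $\gamma\le p$ and $\gamma<\beta_*$,
\begin{equation}\label{main}
\|U(t)\|^2\lesssim\frac{\|U_0\|_{H^m}^2}{t^{m/\nu}}+\frac{N_p(U_0)^2}{t^{\gamma+3/2}} .
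\end{equation}
\item If the coefficients are only measurable, \eqref{main} holds for $m=1$, with $\|U_0\|_{H^1}$ replaced by the weaker componentwise $H(\curl)$ norm. If all oscillators are damped, it holds for every integer $m$ with the norm of $D(A^m)$.
\item If the medium is homogeneous, then
\begin{equation}\label{mainhom}
\|U(t)\|^2\lesssim\frac{\|U_0\|_{H^m}^2}{t^{m/\nu}}+\frac{\big\||k|^{-p}\widehat U_0\big\|^2_{L^\infty(|k|\le1)}}{t^{p+3/2}} .
\end{equation}
\end{enumerate}
\end{Thm}

\begin{Rem}
Lemma \ref{lem:eig} makes $\cH_\perp$ explicit. If $\cZ=\varnothing$, it is defined by the Gauss laws $\dv(\varepsilon_0E+\sum a_jP_j)=\dv(\mu_0H+\sum b_\ell M_\ell)=0$.

In a homogeneous isotropic medium with $\cP_e\cap\cZ=\varnothing$, it contains all divergence free states, and $\nu=2$ exactly in the critical configuration of \cite{CJR2}. So \eqref{mainhom} contains \cite[Theorem 1.10]{CJR2}, without $(\mathrm H_1)$ and with $(\mathrm H_2)$ only on the real axis. If $\cP_e\cap\cZ\ne\varnothing$, there are divergence free time-harmonic solutions, and \eqref{mainhom} holds once they are projected out.
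\end{Rem}

\subsubsection{Optimality of the bounds}

\begin{Thm}\label{thm:opt}
\begin{enumerate}
\item Take any smooth rigid medium, $m>0$ and $p\ge0$. Suppose that
\begin{equation}\label{hyp}
\|U(t)\|^2\le C\,t^{-\theta}\big(\|U_0\|_{H^m}^2+N_p(U_0)^2\big)
\end{equation}
for all $t\ge1$ and $U_0\in C_c^\infty\cap\cH_\perp$. Then $\theta\le\min(m/\nu,\,p+3/2)$. If $p>\beta_*$, then $\theta<p+3/2$.
\item For each $\lambda\in(0,1)$ there is a smooth medium, with all oscillators damped, having the following property. For every $n$ there is a divergence free $U_0\in C_c^\infty\cap\cH_\perp$, with vanishing moments up to order $n$, such that $\|U(t)\|^2$ is not $O(t^{-\theta})$ for any $\theta>3/2+\lambda$.
\end{enumerate}
\end{Thm}

\subsubsection{Necessity of rigidity}

\begin{Thm}\label{thm:nec}
In a smooth medium which is not rigid, there is $U_0\in\cH_\perp$ with $\lim_{t\to\infty}\|U(t)\|>0$. Hence a smooth medium is rigid if and only if all solutions in $\cH_\perp$ tend to zero.
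\end{Thm}

We do not decide the endpoint $p=\beta_*$. Drude terms, and damping coefficients vanishing on part of space, are outside our setting.

\section{Resolvent analysis}\label{sec:res}

The medium is assumed rigid until Section \ref{sec:nec}.

\subsection{The stationary equations and the real eigenvalues}

Let $\mathcal J$ be complex conjugation followed by a change of sign of $H$, $\dot P_j$ and $M_\ell$. The form $[U,V]=(U,\mathcal JV)_\cH$ is bilinear and symmetric, and $\|U\|=\sup_{\|V\|\le1}|[U,V]|$. Green's formula gives $A^*=\mathcal JA\mathcal J$. Therefore $A$, its resolvent and $S(t)$ are symmetric for $[\cdot,\cdot]$. Also, $U\in\cH_\perp$ if and only if $[U,W]=0$ for all eigenvectors $W$ with real eigenvalue.

For $\omega\in\R\setminus\cP_e$, let $\cI^e_\omega e$ be the state with $E=e$, $P_j=-e/q_{e,j}(\omega)$, $\dot P_j=-i\omega P_j$ and no magnetic components. Define $\cI^m_\omega h$ in the same way from $H=h$. Then
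\begin{equation}\label{AI}
\begin{aligned}
(A-\omega)\cI^e_\omega e&=\big(-\omega\varepsilon_0^{-1}\varepsilon(\cdot,\omega)e,\ -i\mu_0^{-1}\curl e,\ 0,\dots,0\big),\\
(A-\omega)\cI^m_\omega h&=\big(i\varepsilon_0^{-1}\curl h,\ -\omega\mu_0^{-1}\mu(\cdot,\omega)h,\ 0,\dots,0\big).
\end{aligned}
\end{equation}

Let $\omega\in\R$ and $U\in D(A)$. Put $F=(A-\omega)U$ and $\Gamma=\|F\|(\|U\|+\|F\|)$. By \eqref{diss}, $\cD(U)\le\Gamma$. The definition of $A$ gives
\begin{gather}
\curl H=-i\omega\varepsilon_0E+\sum a_j\dot P_j+O(F),\quad
-\curl E=-i\omega\mu_0H+\sum b_\ell\dot M_\ell+O(F),\label{fields}\\
\dot P_j=-i\omega P_j+O(F),\qquad E=(\alpha_{e,j}-i\omega)\dot P_j+\omega_{e,j}^2P_j+O(F),\label{osc}
\end{gather}
and the magnetic analogue of \eqref{osc}. For bounded $\omega$ it follows that $q_{e,j}(\omega)P_j=-E+O(F)$.

Now fix a real $s\ne0$ and let $\omega$ be close to $s$. An oscillator is \emph{resonant} if it is undamped with frequency $|s|$. Each family has at most one. Let $X$ and $Y$ be the resonant electric and magnetic velocities (zero if absent), and $a$, $b$ their coefficients. Let $\varepsilon^\flat,\mu^\flat$ be $\varepsilon,\mu$ without the resonant terms. For the other oscillators $|q(\omega)|\ge c>0$, and eliminating them yields
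\begin{gather}
\curl H=-i\omega\varepsilon^\flat E+aX+O(F),\qquad-\curl E=-i\omega\mu^\flat H+bY+O(F),\label{red}\\
E=-i\tau X+O(F)\ \text{ if }s\in\cP_e,\qquad H=-i\tau Y+O(F)\ \text{ if }s\in\cP_m,\label{reso}
\end{gather}
where $\tau=(\omega^2-s^2)/\omega$. Since $P_1$ is damped, \eqref{osc} gives
\begin{equation}\label{Econtrol}
|E|\lesssim|\dot P_1|+|F|,\qquad\|E\|^2\lesssim\Gamma,\qquad\|U\|^2\lesssim\|X\|^2+\|Y\|^2+\|H\|^2+\Gamma .
\end{equation}
If $\mu$ is lossy, then also $\|H\|^2\lesssim\Gamma$. Inserting \eqref{red}--\eqref{Econtrol} in $(\curl H,E)=(H,\curl E)$, we obtain the balance
\begin{equation}\label{balance}
\big|\tau(aX,X)-\tau(bY,Y)+\omega(H,\mu^\flat H)\big|\lesssim\Gamma .
\end{equation}

\begin{Lem}\label{lem:eig}
The real eigenvalues of $A$ are $0$ and the points of $\cZ$. Moreover:
\begin{enumerate}
\item $\ker A=\{\cI_0^ee+\cI_0^mh:\curl e=\curl h=0\}$.
\item If $z\in\cZ\setminus\cP_e$, then $\ker(A-z)=\{\cI_z^mh:\curl h=0\}$.
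\item If $z\in\cZ\cap\cP_e$, then $\ker(A-z)=\{W_h:h\in H(\curl)\}$, where $W_h$ is $\cI^m_zh$ completed by the resonant velocity $X=a^{-1}\curl h$ and position $iX/z$. In this case $\|U\|\lesssim\|(A-z)U\|$ for $U\in\cH_\perp\cap D(A)$.
\end{enumerate}
\end{Lem}
\begin{proof}
Item 1 is read from \eqref{fields} and \eqref{osc}. Let $\omega=s\ne0$ and $F=0$. Then $E=0$ by \eqref{Econtrol}. If $s\notin\cZ$, then $H=0$ by \eqref{reso} or \eqref{red}, so $X=Y=0$ and $U=0$. If $s\in\cZ$, \eqref{red} reduces to $\curl H=aX$, which gives the stated kernels. In case 3, for arbitrary $F$, \eqref{reso} gives $E=O(F)$, hence $U-W_H=O(F)$. Finally $\|U\|\le\|U-W_H\|$ when $U\in\cH_\perp$.
\end{proof}

\subsection{The estimate on the real axis}

Let $\Sigma=\{0,\infty\}\cup\cP_e\cup\cP_m\cup\cZ$. To $s\in\Sigma$ we attach two integers:
\[
\begin{array}{c|cccc}
s&\{0,\infty\}\cup(\cP_e\cap\cP_m)&\cP_c&\cP_e\cap\cZ&\text{other points of }\Sigma\\\hline
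n_s&2&2&2&1\\
d_s&1&2&\text{not used}&2
\end{array}
\]
The first will bound the growth of the resolvent at $s$. The second is the number of space derivatives that corresponds to one power of the distance to $s$. Set
\[
\Theta(\omega)=(\omega-i)^{-2}\prod_{s\in\Sigma\cap\R}\Big(\frac{\omega-s}{\omega-i}\Big)^{n_s}.
\]

\begin{Pro}\label{pro:res}
For $\omega\in\R$ and $U\in D(A)$, one has $|\Theta(\omega)|\,\|U\|\lesssim\|(A-\omega)U\|$.
\end{Pro}
\begin{proof}
We may assume $\|F\|\le\|U\|$. By compactness it suffices to prove $|\Theta(\omega)|\|U\|^2\lesssim\Gamma$ near each point of $\R\cup\{\infty\}$.

\smallskip\noindent\textbf{Step 1: near infinity.} By \eqref{osc}, all oscillator components have norm $\lesssim\|U\|/|\omega|$. Taking $j=1$ there also gives $\|E\|^2\lesssim\omega^2\Gamma$. Green's formula and \eqref{fields} give $\|H\|^2\lesssim\|E\|^2+\|U\|^2/|\omega|$. For large $|\omega|$ we conclude that $\|U\|^2\lesssim\omega^2\Gamma$.

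\smallskip\noindent\textbf{Step 2: near zero.} All oscillators can be eliminated, so \eqref{red} holds with $X=Y=0$. As $\mu(\cdot,0)$ is uniformly positive, Green's formula gives $|\omega|\|H\|^2\lesssim|\omega|\|E\|^2+\Gamma$. By \eqref{osc}, $|\omega E|\lesssim|\dot P_1|+|F|$. Hence $\omega^2\|U\|^2\lesssim\Gamma$.

\smallskip\noindent\textbf{Step 3: near $s\in\cP_m\cup\cZ$.} Let $\delta=|\omega-s|$, which is comparable to $|\tau|$. If $s\in\cP_m$, then $\|H\|^2\lesssim\delta^2\|Y\|^2+\Gamma$ by \eqref{reso}. If $s\in\cZ$, then $Y=0$, and $|(H,\mu H)|\gtrsim\delta\|H\|^2$ because the zeros of a lossless $\mu$ are simple. In both cases, for small $\delta$, \eqref{balance} and \eqref{Econtrol} give
\[
\delta\|U\|^2\lesssim\delta\|X\|^2+\Gamma .
\]
Either $s\notin\cP_e$ and $X=0$, or $\delta^2\|X\|^2\lesssim\Gamma$ by \eqref{reso} and \eqref{Econtrol}. Thus $\delta^{n_s}\|U\|^2\lesssim\Gamma$.

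\smallskip\noindent\textbf{Step 4: near any other $s\neq0$.} Here $Y=0$ and $|(H,\mu H)|\gtrsim\|H\|^2$; for a lossy $\mu$, take the imaginary part. So \eqref{balance} gives $\|U\|^2\lesssim\|X\|^2+\Gamma$. This suffices if $s\notin\cP_e$. If $s\in\cP_e$, we have $\delta^2\|X\|^2\lesssim\Gamma$ as before, which settles the critical poles. If $s\in\cP_e$ is not critical, then $\mu$ is lossy. Hence $\|H\|^2\lesssim\Gamma$, and \eqref{balance} gives $\delta\|X\|^2\lesssim\Gamma$.
\end{proof}

\subsection{Decomposition of the solution}

Let $Q=(A-i)^{-1}$. Put $T_\infty=Q$, and $T_s=A-s$ for real $s$. Fix an integer $J\ge m+p+3$. By B\'ezout's identity there are polynomials $\pi_s$, $s\in\Sigma$, with sum $1$, such that $\pi_s$ vanishes to order $4J$ at $(s'-i)^{-1}$ for every $s'\in\Sigma\setminus\{s\}$. (For $s'=\infty$ this point is $0$.) Then
\begin{equation}\label{split}
S(t)=\sum_{s\in\Sigma}S_s(t),\qquad S_s(t)=S(t)\,\pi_s(Q).
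\end{equation}

\begin{Pro}\label{pro:semi}
For $t\ge1$, one has $\|S(t)\Theta(A)\|\lesssim t^{-1}$ and
\begin{equation}\label{smoothing}
\|T_s^jS_s(t)\|\lesssim t^{-j/n_s},\qquad s\in\Sigma,\quad j=0,\dots,J .
\end{equation}
\end{Pro}
\begin{proof}
Let $\zeta=\omega+i\eta$ with $0<\eta\le1/2$. By \eqref{diss},
\[
\|(A-\zeta)U\|^2\ge\|(A-\omega)U\|^2+\eta^2\|U\|^2 .
\]
Since $|\Theta(\zeta)|\le|\Theta(\omega)|+C\eta$, Proposition \ref{pro:res} shows that $\Theta(\zeta)(A-\zeta)^{-1}$ is uniformly bounded. Now $\Theta(A)$ is a polynomial in $Q$, and
\[
(A-\zeta)^{-1}\big(Q-(\zeta-i)^{-1}\big)=-(\zeta-i)^{-1}Q .
\]
Hence $(A-\zeta)^{-1}\Theta(A)$ is uniformly bounded too.

For $t>0$, the convolution of $S(\cdot)\Theta(A)$ with $\mathbf 1_{[0,t]}S(\cdot)U$ equals $t'S(t')\Theta(A)U$ at times $t'\le t$. Plancherel's theorem on the line $\operatorname{Im}\zeta=\eta$ gives, as $\eta\to0$,
\[
\frac{t^3}{3}\|S(t)\Theta(A)U\|^2\le\int_0^t\|t'S(t')\Theta(A)U\|^2\,dt'\lesssim t\,\|U\|^2 .
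\]
This proves the first bound for all $t>0$. Writing $S(t)=S(t/l)^l$, we get $\|S(t)\Theta(A)^l\|\lesssim t^{-l}$.

For $l\le J$, the operator $T_s^{ln_s}\pi_s(Q)$ is $\Theta(A)^l$ times a polynomial in $Q$. So \eqref{smoothing} holds for $j=ln_s$. The remaining odd $j$ follow from the inequality $\|GW\|^2\le4\|W\|\|G^2W\|$ for generators of contraction semigroups \cite[Lemma 1.2.8]{Pa}. It applies to $G=-iT_s$ for real $s$, and to the bounded dissipative operator $G=iQ$.
\end{proof}

\section{Large spatial frequencies: the poles and infinity}\label{sec:HF}

\begin{Pro}\label{pro:HF}
Let $s\in\Sigma\setminus(\{0\}\cup\cZ)$ and $t\ge1$. Then
\begin{equation}\label{HFrough}
\|S_s(t)U_0\|\lesssim t^{-1/(n_sd_s)}\|U_0\|_{H(\curl)} .
\end{equation}
If the medium is smooth, then $\|S_s(t)U_0\|\lesssim t^{-m/(n_sd_s)}\|U_0\|_{H^m}$.
\end{Pro}
\begin{proof}
\textbf{Step 1: smooth media.} We claim that $T_s$ has a right inverse $L_s$ which is a \emph{differential} operator of order $d_s$, whose coefficients are bounded with all their derivatives. For $s=\infty$, take $L_s=A-i$. For a pole $s$ we solve $(A-s)U=F$. In \eqref{red} and \eqref{reso} we have $\tau=0$, and the terms $O(F)$ are of order zero in $F$.
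\begin{itemize}
\item If $s\in\cP_e\cap\cP_m$, then \eqref{reso} gives $E$ and $H$, of order $0$ in $F$. Then \eqref{red} gives $X$ and $Y$, of order $1$.
\item If $s\in\cP_e\setminus\cP_m$, then \eqref{reso} gives $E$, of order $0$. As $\mu(\cdot,s)$ is uniformly invertible, \eqref{red} gives $H$, of order $1$, and then $X$, of order $2$.
\item If $s\in\cP_m\setminus\cP_e$, exchange the two families; $\varepsilon(\cdot,s)$ is uniformly invertible.
\end{itemize}
The other components are given by \eqref{osc}, and the claim follows. Writing $U_0=T_s^JL_s^JU_0$, we deduce from \eqref{smoothing} that
\[
\|S_s(t)U_0\|\lesssim t^{-J/n_s}\|U_0\|_{H^{Jd_s}} .
\]
Interpolation with the uniform bound on $L^2$ gives the $H^m$ estimate.

\smallskip\noindent\textbf{Step 2: measurable coefficients.} For $s=\infty$, write $U_0=Q(A-i)U_0$. For a pole, we use $[S_s(t)U_0,\Psi]=[U_0,V]$, where $\|\Psi\|\le1$ and $V=S_s(t)\Psi$. Let $E,H,X,Y$ refer to $V$, and put $F=T_sV$. Then $\|V\|\lesssim1$ and $\|F\|\lesssim t^{-1/n_s}$.

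The non-resonant components of $V$ are $O(|E|+|H|+|F|)$. Suppose that the $j$-th electric oscillator is resonant. Up to terms of the same size, its contribution to $[U_0,V]$ is, by \eqref{red},
\[
\int(isP_{0,j}-\dot P_{0,j})\cdot\curl H=\int\curl(isP_{0,j}-\dot P_{0,j})\cdot H .
\]
A resonant magnetic oscillator is treated likewise. Thus
\[
|[U_0,V]|\lesssim\|U_0\|_{H(\curl)}\big(\|E\|+\|H\|+\|F\|\big).
\]
If $d_s=1$, then $\|E\|+\|H\|\lesssim\|F\|$ by \eqref{reso}. If $d_s=2$, then $\|E\|^2+\|H\|^2\lesssim\Gamma\lesssim\|F\|$ by \eqref{reso}--\eqref{balance} with $\tau=0$. This proves \eqref{HFrough}.
\end{proof}

\section{Small spatial frequencies: the zeros}\label{sec:LF}

In this section $z\in\cZ_0$, $T=A-z$ and $d=d_z$. Note that $n_zd=2$.

\subsection{A div--curl system}

Define the inductions $\mathbf D(U)$ and $\mathbf B_z(U)$, which are pointwise linear functions of $U$, by
\[
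[U,\cI_0^ee]=\int\mathbf D(U)\cdot e,\qquad[U,\cI_z^mh]=-\int\mathbf B_z(U)\cdot h .
\]
By Lemma \ref{lem:eig}, they are divergence free when $U\in\cH_\perp$. One computes
\[
\mathbf D(\cI_0^ee)=\varepsilon(\cdot,0)e,\qquad
\mathbf B_z(\cI_z^mh)=\tilde\mu_zh,\qquad
\tilde\mu_z=\mu_0+\sum b_\ell\frac{\omega_{m,\ell}^2+z^2}{q_{m,\ell}(z)^2}.
\]
The field $\tilde\mu_z$ is real, symmetric and elliptic, and it equals $\mu(\cdot,0)$ for $z=0$.

No oscillator is resonant at $z$, and $z\mu(\cdot,z)=0$. So every $W\in\cH_\perp\cap D(A)$, with fields $E,H$, satisfies
\begin{equation}\label{divcurl}
\begin{gathered}
W=\cI^e_zE+\cI^m_zH+O(TW),\\
\curl E=O(TW),\qquad\dv\big(\varepsilon(\cdot,z)E+O(TW)\big)=0,\\
\curl H=-iz\varepsilon(\cdot,z)E+O(TW),\qquad\dv\big(\tilde\mu_zH+O(TW)\big)=0 .
\end{gathered}
\end{equation}
For $z\ne0$, the divergence relation for $E$ comes from the formula for $\curl H$.

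\subsection{Heterogeneous media}

\begin{Pro}\label{pro:LF}
If $U_0\in\cH_\perp$, $\gamma\le p$ and $\gamma<\beta_*$, then $\|S_z(t)U_0\|^2\lesssim t^{-\gamma-3/2}N_p(U_0)^2$ for $t\ge1$.
\end{Pro}
\begin{proof}
Put $R=\sqrt t$. Choose $\beta\ne0$ with $\max(\gamma,-1/2)<\beta<\beta_*$, and set $\sigma=\beta+1/2\in(0,3/2)$. As $\mathcal J$ preserves $\cH_\perp$, it suffices to prove
\begin{equation}\label{goal}
|[U_0,V]|\lesssim R^{-\gamma-3/2}N_p(U_0)
\end{equation}
for $V=S_z(t)\Psi$, with $\Psi\in\cH_\perp$ and $\|\Psi\|\le1$. Let $V^j=T^jV$, with fields $E^j,H^j$. By \eqref{smoothing}, $\|V^j\|\lesssim R^{-dj}$ for $j\le3$. If $z\ne0$, \eqref{Econtrol} also gives $\|E^j\|\lesssim R^{-2j-1}$ for $j=0,1$. In Steps 1 and 2, $B_r$ is any ball of radius $r\in[1,R]$.

\smallskip\noindent\textbf{Step 1: a local bound at second order.} Let $W=V^2$ if $z=0$, and $W=V^1$ otherwise. We claim that
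\begin{equation}\label{second}
\|W\|_{B_r}\lesssim R^{-2}(r/R)^{1/2}.
\end{equation}
Indeed $\|W\|\lesssim R^{-2}$, while $TW$ and the curls in \eqref{divcurl} have norm $\lesssim R^{-3}$. Since $\beta(\tilde\mu_z)>0$, Lemma \ref{lem:morrey} with exponent $1/2$ bounds the magnetic field of $W$ as claimed. If $z=0$, the electric field is treated in the same way, because $\varepsilon(\cdot,0)$ is real. If $z\neq0$, its norm is $\lesssim R^{-3}$. The first line of \eqref{divcurl} now gives \eqref{second}.

\smallskip\noindent\textbf{Step 2: a local bound at first order.} If $z=0$, let $(G,\kappa)$ be $(E^1,\varepsilon(\cdot,0))$ or $(H^1,\mu(\cdot,0))$. If $z\ne0$, let it be $(E^0,\varepsilon(\cdot,z))$. In each case
\[
\|G\|\lesssim R^{-1},\qquad\curl G=O(W),\qquad\dv(\kappa G+O(W))=0 .
\]
By \eqref{second}, $r\|W\|_{B_r}\lesssim R^{-1}(r/R)^{3/2}$, so Lemma \ref{lem:morrey} applies with exponent $\sigma$. Put $g=|V^1|$ if $z=0$, and $g=|V^1|+|E^0|$ otherwise. We obtain
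\begin{equation}\label{first}
\|g\|\lesssim R^{-1},\qquad\|g\|_{B_r}\lesssim R^{-1}(r/R)^\sigma .
\end{equation}

\smallskip\noindent\textbf{Step 3: the solenoidal part of the field.} Let $h$ be the $L^2$ projection of $H^0$ on divergence free fields. Then $\|h\|\lesssim1$, $\curl h=O(g)$ and $\|\nabla h\|\lesssim R^{-1}$. As $\Delta h=-\curl\curl h$, each component satisfies $\dv(\nabla h_l+O(g))=0$. Lemma \ref{lem:morrey} with $\kappa=I$ shows that $\nabla h$ obeys \eqref{first}.

Let $h_{x,r}$ be the mean of $h$ on $B_r(x)$. By the Poincar\'e and Cauchy--Schwarz inequalities,
\[
r^{-3/2}\|h-h_{x,r}\|_{B_r(x)}\lesssim R^{-3/2}(r/R)^\beta\quad(1\le r\le R),\qquad|h_{x,R}|\lesssim R^{-3/2}.
\]
We sum over dyadic radii. If $\beta<0$, this gives $\|h\|_{B_1(x)}\lesssim R^{-3/2-\beta}$. If $\beta>0$, it gives
\[
\|h-h_{y,1}\|_{B_1(x)}\lesssim R^{-3/2}\min\Big(1,\frac{1+|x-y|}R\Big)^{\beta}.
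\]
In both cases, for each $y$ there is a constant vector $c$ such that
\begin{equation}\label{holder}
\|h-c\|_{B_1(x)}\lesssim R^{-3/2-\gamma}(1+|x-y|)^p\qquad\text{for all }x .
\end{equation}

\smallskip\noindent\textbf{Step 4: conclusion.} We may assume $N_p(U_0)<\infty$. Then $\mathbf B_z(U_0)$ is divergence free and lies in $L^1\cap L^2$, so its integral vanishes. By \eqref{holder},
\[
|[U_0,\cI_z^mH^0]|=\Big|\int\mathbf B_z(U_0)\cdot(h-c)\Big|
\lesssim R^{-3/2-\gamma}\int(1+|x-y|)^p\|U_0\|_{B_1(x)}\,dx .
\]
If $z=0$, the term $[U_0,\cI_0^eE^0]$ is bounded in the same way, using $\mathbf D(U_0)$. The rest of $V$ is $O(g)$ by \eqref{divcurl}. By \eqref{first} with $r=1$, it contributes at most $CR^{-3/2-\beta}N_0(U_0)$. This proves \eqref{goal}.
\end{proof}

\subsection{Homogeneous media}

\begin{Pro}\label{pro:hom}
In a homogeneous medium, for $U_0\in\cH_\perp$ and $t\ge1$, $\|S_z(t)U_0\|^2$ is bounded by a constant times the right-hand side of \eqref{mainhom}.
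\end{Pro}
\begin{proof}
Scalar Fourier multipliers commute with $A$ and preserve $\cH_\perp$. Let $W\in\cH_\perp\cap D(A)$ have Fourier support in $|k|\ge\lambda$, where $0<\lambda\le1$. The Fourier transform of \eqref{divcurl} gives
\[
\lambda\|E\|\lesssim\|TW\|,\qquad\lambda\|H\|\lesssim|z|\|E\|+\|TW\| .
\]
Hence $\|W\|\lesssim\lambda^{-d}\|TW\|$. Iterating this $J$ times and using \eqref{smoothing}, we see that the squared norm of $S_z(t)$ on such states is $\lesssim\min(1,(\lambda^2t)^{-J})$.

The region $|k|\ge1$ therefore contributes at most $Ct^{-J}\|U_0\|^2$. For the dyadic shells in $|k|\le1$ we use
\[
\sum_{\lambda=2^{-l},\ l\ge1}\lambda^{2p+3}\min\big(1,(\lambda^2t)^{-J}\big)\lesssim t^{-p-3/2}.\qedhere
\]
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}
\subsection{Proof of Theorem \ref{thm:decay} (decay estimates)}

Each factor of $\Theta(A)$ has dense range in $\cH_\perp$, since its adjoint is injective there. Proposition \ref{pro:semi} and $\|S(t)\|\le1$ then give $U(t)\to0$.

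For the rates we use \eqref{split}.
\begin{itemize}
\item If $s\in\cP_e\cap\cZ$, then Lemma \ref{lem:eig} and \eqref{smoothing} give $\|S_s(t)U_0\|^2\lesssim t^{-J}\|U_0\|^2$.
\item If $s\in\cZ_0$, apply Proposition \ref{pro:LF} or Proposition \ref{pro:hom}.
\item For the other $s$, apply Proposition \ref{pro:HF}. Here $n_sd_s=4$ at a critical pole, and $n_sd_s=2$ otherwise.
\end{itemize}
Finally, if all oscillators are damped, then $\Sigma=\{0,\infty\}$. For $U_0\in D(A^m)$, \eqref{smoothing} gives $\|S_\infty(t)U_0\|^2\lesssim t^{-m}\|(A-i)^mU_0\|^2$. \qed

\subsection{Proof of Theorem \ref{thm:opt} (optimality)}
\subsubsection{Preliminaries}

For $s\in\{\infty\}\cup\cP_c\cup\cZ_0$ and $W\in D(A)$, we claim that
\begin{equation}\label{lower}
\|W\|\le\|S(t)W\|+C\,t^{1/n_s}\|T_sW\| .
\end{equation}
If $n_s=1$, this follows by differentiating $e^{ist}S(t)W$. In the other cases $\cD(W)\lesssim\|T_sW\|^2$, for the following reasons.
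\begin{itemize}
\item For $s=0$, the velocities are components of $-iAW$.
\item For $s=\infty$, $W=(A-i)QW$, and the oscillator rows of $A$ contain no derivative.
\item For $s\in\cP_c$, only electric oscillators are damped, and $E=O(T_sW)$ by \eqref{reso}.
\end{itemize}
Since $T_s$ commutes with the contractions $S(t)$, \eqref{lower} then follows from the identity $\|W\|^2-\|S(t)W\|^2=2\int_0^t\cD(S(t')W)\,dt'$.

For $z\in\cZ_0$, $d=d_z$ and $L\ge1$, let $K=(1+iL^dT_z)^{-1}$. It is a contraction preserving $\cH_\perp$, and $\|T_zK\|\le2L^{-d}$. Applying \eqref{lower} successively to $T_z^jK^nU_0$, $j=0,\dots,n-1$, we get
\begin{equation}\label{Kn}
\|K^nU_0\|\le C_n\big(\|U(t)\|+(\sqrt t/L)^n\|U_0\|\big),\qquad t\le L^2 .
\end{equation}

For a vector field $\psi\in C_c^\infty$ and $z\in\cZ_0$, we use the data
\[
U_\psi=(\varepsilon_0^{-1}\curl\psi,0,\dots,0),\qquad U^z_\psi=\cI_z^m(\tilde\mu_z^{-1}\curl\psi).
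\]
They belong to $\cH_\perp$. Indeed, let $W$ be an eigenvector with real eigenvalue $s$. By Lemma \ref{lem:eig}, its electric field is curl free. So $[U_\psi,W]=0$, and by \eqref{AI}, $(s-z)[U^z_\psi,W]=[T_zU_\psi^z,W]=0$. If $s=z$, its magnetic field is curl free as well, and $[U^z_\psi,W]=0$ because $\mathbf B_z(U^z_\psi)=\curl\psi$.

\subsubsection{The bound $\theta\le m/\nu$}

Let $f_k=e^{ikx_3}\chi(x)\mathbf e_1$, with $0\ne\chi\in C_c^\infty$ and $k$ large.

If $\nu=1$, take $s=\infty$ and $U_0=U_\psi$ with $\psi=f_k/k$. Since $U_0=(A-i)(0,-i\psi,0,\dots,0)+O(\psi)$, we have $\|QU_0\|\lesssim k^{-1}$.

If $\nu=2$, take $s\in\cP_c$. Let $F$ have the resonant velocity $f_k/k^2$ as its only nonzero component, and put $U_0=L_sF$. By Lemma \ref{lem:eig}, $F\in\cH_\perp$ and $s$ is not an eigenvalue, so $U_0\in\cH_\perp$. The resonant velocity of $U_0$ is
\[
c\,k^{-2}a^{-1}\curl\mu_0^{-1}\curl f_k+O(F),\qquad c\ne0 .
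\]

In both cases
\[
\|U_0\|\gtrsim1,\qquad\|T_sU_0\|\lesssim k^{-\nu},\qquad\|U_0\|_{H^m}\lesssim k^m,\qquad N_p(U_0)\lesssim1 .
\]
By \eqref{lower}, $\|U(t)\|\gtrsim1$ for $t=\delta k^{2\nu}$, with $\delta$ small and fixed. So \eqref{hyp} forces $\theta\le m/\nu$.

\subsubsection{The bound $\theta\le p+3/2$}

Let $\psi(x)=R\,\psi_1(x/R)$, with $\psi_1\in C_c^\infty$ real and $\curl\psi_1\neq0$. Take $U_0=U_\psi$, $V=\cI_0^e\curl\psi$ and $z=0$. For $R\ge1$,
\[
[U_0,V]\gtrsim R^3,\quad\|V\|+\|U_0\|_{H^m}\lesssim R^{3/2},\quad\|AV\|\lesssim R^{1/2},\quad N_p(U_0)\lesssim R^{p+3}.
\]
From $U_0=KU_0+iLAKU_0$ and \eqref{Kn} with $n=1$, we get
\[
R^{3/2}\lesssim\|U(t)\|+\big(\sqrt t/L+L/R\big)R^{3/2}.
\]
Choose $L=\delta R$ and $\sqrt t=\delta^2R$, with $\delta$ small and fixed. Then $\|U(t)\|^2\gtrsim R^3$ for large $R$, and \eqref{hyp} forces $\theta\le p+3/2$.

\subsubsection{The threshold $\beta_*$}

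The next lemma converts decay in time into a growth bound for solutions of $\dv\kappa\nabla\phi=0$. All balls have the same centre, and $\Phi(r)=\|\nabla\phi\|_{B_r}$.

\begin{Lem}\label{lem:test}
Let $1\le r\le R/4$ and $\psi\in C_c^\infty(B_{2r})$. Let $(\kappa,U_0)$ be either $(\varepsilon(\cdot,z),U^z_\psi)$ with $z\in\cZ_0$, or $(\mu(\cdot,0),U_\psi)$ with $z=0$. Suppose that $\phi\in H^1(B_R)$ solves $\dv\kappa\nabla\phi=0$, and that $\|U(t)\|\le\Lambda\min(1,(r/\sqrt t)^\theta)$ for all $t>0$. Then, for $0<\theta'<\theta$,
\[
\Big|\int\psi\cdot\kappa\nabla\phi\Big|\lesssim\Lambda\,R\,(r/R)^{\theta'}\Phi(R).
\]
\end{Lem}
\begin{proof}
\textbf{Step 1: a test state.} Normalize $\phi$ to have mean zero. Write $\kappa\nabla\phi=\curl h$ in $B_R$, with $\|h\|_{B_R}+\|\phi\|_{B_R}\lesssim R\Phi(R)$ (see \cite[Section I.3]{GR}). Define $V$ in $B_R$ as follows.
\begin{itemize}
\item If $z\ne0$, let $V=\cI_z^mh+\cI_z^e(i\nabla\phi/z)$. By \eqref{AI}, $T_zV=0$.
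\item For the pair $(\varepsilon(\cdot,0),U^0_\psi)$, add to $\cI_0^mh$ the components $\dot P_j=\omega_{e,j}^{-2}\nabla\phi$ and $P_j=-\alpha_{e,j}\omega_{e,j}^{-4}\nabla\phi$. Then $AV=i\cI_0^e\nabla\phi$.
\item For the pair $(\mu(\cdot,0),U_\psi)$, add to $\cI_0^eh$ the components $\dot M_\ell=-\omega_{m,\ell}^{-2}\nabla\phi$ and $M_\ell=\alpha_{m,\ell}\omega_{m,\ell}^{-4}\nabla\phi$. Then $AV=-i\cI_0^m\nabla\phi$.
\end{itemize}
Let $\chi\in C_c^\infty(B_R)$ equal $1$ on $B_{3R/4}$, with $|\nabla\chi|\lesssim1/R$, and let $\mathcal C=B_R\setminus B_{3R/4}$. Then
\[
|[U_0,\chi V]|=\Big|\int\psi\cdot\kappa\nabla\phi\Big|,\qquad\|\chi V\|\lesssim R\Phi(R).
\]
Moreover, every $W\in\cH_\perp$, with electric field $E_W$, satisfies
\begin{equation}\label{annulus}
|[W,T_z(\chi V)]|\lesssim\Phi(R)\big(\|E_W\|_{\mathcal C}+R^{1-d}\|W\|_{\mathcal C}\big).
\end{equation}
For $z\ne0$, this holds because
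\[
T_z(\chi V)=(i\varepsilon_0^{-1}\nabla\chi\times h,\ z^{-1}\mu_0^{-1}\nabla\chi\times\nabla\phi,\ 0,\dots,0).
\]
For $z=0$, $A(\chi V)$ differs by $O(|\nabla\chi|(|h|+|\phi|))$ from $i\cI_0^e\nabla(\chi\phi)$ or $-i\cI_0^m\nabla(\chi\phi)$, and these lie in $\ker A$.

\smallskip\noindent\textbf{Step 2: a weighted bound for $K$.} Let $w=\exp\big(\eta L^{-1}\min(R,\operatorname{dist}(x,B_{R/2}))\big)$. Let $W=KF$, with electric field $E$. Take the real part of the inner product of $W+iL^dT_zW=F$ with $w^2W$. Since $|\nabla w|\le\eta w/L$, we get
\[
\|wW\|^2+L^d\cD(wW)\le\|wF\|\|wW\|+C\eta L^{d-1}\|wE\|\|wW\| .
\]
We also have
\[
L^{d-1}\|wE\|\lesssim L^{d/2}\cD(wW)^{1/2}+\|wW\|+\|wF\| .
\]
This is trivial for $d=1$. For $d=2$ it follows from the pointwise bound in \eqref{Econtrol}, as $|T_zW|=L^{-2}|F-W|$. Fixing $\eta$ small, we obtain
\begin{equation}\label{weight}
\|wKF\|+L^{d-1}\|wE\|\lesssim\|wF\| .
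\end{equation}

\smallskip\noindent\textbf{Step 3: conclusion.} Let $\varrho=r/R$ and $0<\delta<1/2$. Take $L=R\varrho^\delta$ and $\sqrt t=R\varrho^{2\delta}$. The weight equals $1$ on the support of $U_0$, and is at least $e^{\eta R/(4L)}$ on $\mathcal C$. Pair the identity
\[
U_0=K^nU_0+iL^d\sum_{j=1}^nT_zK^jU_0
\]
with $\chi V$. By \eqref{Kn}, \eqref{annulus} and \eqref{weight},
\[
|[U_0,\chi V]|\le C_n\Lambda R\,\Phi(R)\big(\varrho^{(1-2\delta)\theta}+\varrho^{n\delta}+e^{-\eta\varrho^{-\delta}/4}\big).
\]
It remains to take $\delta$ small and then $n$ large.
\end{proof}

\noindent\textbf{End of the proof of item 1.} Suppose that \eqref{hyp} holds with $\theta=p+3/2$. Let $\kappa$ be one of the fields defining $\beta_*$, and let $\dv\kappa\nabla\phi=0$ in $B_R$. For $1\le r\le R/4$, take $\psi=\chi_r\nabla\bar\phi$. Here $\chi_r\ge0$ is a rescaled cut-off, equal to $1$ on $B_r$ and supported in $B_{2r}$.

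We have $\curl\psi=\nabla\chi_r\times\nabla\bar\phi$. Interior elliptic regularity on balls of unit size therefore gives
\[
\|U_0\|_{H^m}\lesssim r^{-1}\Phi(3r),\qquad N_p(U_0)\lesssim r^{\theta-1}\Phi(3r).
\]
So Lemma \ref{lem:test} applies with $\Lambda=Cr^{-1}\Phi(3r)$. By ellipticity of $\kappa$,
\[
\Phi(r)^2\lesssim(r/R)^{\theta'-1}\Phi(R)\,\Phi(3r).
\]
Let $\mathcal M=\max_{1\le r\le R}(R/r)^{\theta'-1}\Phi(r)$. Treating $r\ge R/4$ trivially, we find $\mathcal M^2\lesssim\mathcal M\,\Phi(R)$. This is \eqref{DG} with $\beta=\theta'-3/2$. Letting $\theta'\to\theta$ gives $\beta_*\ge p$.

\medskip\noindent\textbf{Proof of item 2.} Take all oscillators damped, and all coefficients constant and scalar except
\[
\varepsilon_0(x)=\hat x\otimes\hat x+c(|x|)\,(I-\hat x\otimes\hat x),\qquad\hat x=x/|x| .
\]
Here $c$ is smooth and positive, equal to $1$ near $0$ and to $\lambda(\lambda+1)/2$ on $[1,\infty)$. Let $\kappa=\varepsilon(\cdot,0)$, a constant multiple of $\varepsilon_0$.

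Let $f$ solve $(r^2f')'=2cf$ with $f(r)=r$ near $0$. Then $\phi=f(|x|)\hat x_1$ solves $\dv\kappa\nabla\phi=0$ in $\R^3$. For $r\ge1$, $f$ is a combination of $r^\lambda$ and $r^{-1-\lambda}$. Hence $\Phi(R)\lesssim R^{\lambda+1/2}$ for balls centred at $0$.

The field $\kappa\nabla\phi$ is a nonzero constant near $0$ and tends to $0$ at infinity. It is therefore not analytic, so $\Delta^n(\kappa\nabla\phi)\not\equiv0$. Choose $\psi=\Delta^n\psi_0$, with $\psi_0\in C_c^\infty$ and $\int\psi\cdot\kappa\nabla\phi\ne0$. The components of $U_0=U^0_\psi$ are constant multiples of $\curl\psi$, so they are divergence free and have the required vanishing moments.

If $\|U(t)\|^2=O(t^{-\theta})$, Lemma \ref{lem:test} with $r$ fixed gives $1\le CR^{3/2+\lambda-\theta'}$ for all large $R$, whenever $0<\theta'<\theta$. Hence $\theta\le3/2+\lambda$. \qed

\subsection{Proof of Theorem \ref{thm:nec} (necessity of rigidity)}\label{sec:nec}

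\textbf{Step 1: reduction to an approximate solution.} It suffices to find a smooth $W(t)$, $t\ge2$, supported in a fixed ball, such that as $t\to\infty$
\begin{equation}\label{approx}
\|W(t)\|\to c>0,\qquad W(t)\rightharpoonup0,\qquad\|(\partial_t+iA)W\|=O(t^{-2}\log t).
\end{equation}
Indeed, take $U_0=W(t_0)$ with $t_0$ large. Duhamel's formula gives $\|U(t)-W(t_0+t)\|\le c/4$ for all $t\ge0$. A strong limit point of $U(t)$ as $t\to\infty$ would have norm at least $3c/4$ and, by weak convergence, at most $c/4$. So the orbit is not precompact. Orbits in $\cH_0$ are precompact, hence the component of $U(t)$ in $\cH_\perp$ does not tend to $0$.

Below, $\lambda(x)>0$ is smooth, $\xi=\nabla\lambda$ does not vanish on a ball $B$, and $\partial=\partial_t+i\lambda$. In each case we shall have, in $L^2$,
\[
W=t^{i\vartheta(x)}e^{-it\lambda}W_0+o(1),
\]
with $\vartheta$ real and smooth and $0\ne W_0\in C_c^\infty(B)$. The first two properties in \eqref{approx} then hold, the second by integration by parts.

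\smallskip\noindent\textbf{Step 2: a moving zero.} Suppose that $(\mathrm R_1)$ holds and $(\mathrm R_2)$ fails. The scalar function $\mu_0^{-1}\mu(x,\cdot)$ has $N_m$ simple positive zeros, which are smooth in $x$. Together with the poles they determine it. So one of them, $\lambda$, is not constant. For $0\neq\chi\in C_c^\infty(B)$, take
\[
H=t^{-1}\nabla(e^{-it\lambda}\chi),\qquad W=\cI^m_{\lambda(x)}H .
\]
Formula \eqref{AI} remains valid when $\omega$ depends on $x$, and gives $(A-\lambda)W=0$. Since $\partial H=-t^{-2}e^{-it\lambda}\nabla\chi$, we obtain \eqref{approx}.

\smallskip\noindent\textbf{Step 3: a moving pole.} Suppose that an undamped frequency $\lambda$ is not constant. Weak dissipation plays no role in this step, so we may assume that $\lambda$ is electric. Shrink $B$ until every undamped frequency equals $\lambda$ either everywhere or nowhere in $B$. Call the oscillators of the first kind resonant. Let $a$, $b$ be the sums of their coefficients $a_j$, $b_\ell$, and define $\varepsilon^\flat,\mu^\flat$ at $\omega=\lambda(x)$ as before.

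Given $E$ and $H$, define the non-resonant components of $W$ as in $\cI^e_\lambda E+\cI^m_\lambda H$. Give each resonant electric oscillator the velocity and position
\[
X=a^{-1}(\curl H+i\lambda\varepsilon^\flat E),\qquad P=iX/\lambda+E/(2\lambda^2).
\]
If there are resonant magnetic oscillators, give them
\[
Y=b^{-1}(-\curl E+i\lambda\mu^\flat H),\qquad M=iY/\lambda+H/(2\lambda^2).
\]
Substitution in the system gives
\begin{equation}\label{residual}
|(\partial_t+iA)W|\lesssim|\partial E|+|\partial H|+|\partial X-E/2|+|Z|.
\end{equation}
Here $Z=\partial Y-H/2$ if there is a magnetic resonance, and $Z=\curl E-i\lambda\mu H$ otherwise.

\emph{No magnetic resonance.} Write $\mu(x,\lambda(x))=\mathfrak m(x)\mu_0(x)$, and pick $v\in C_c^\infty(B;\R^3)$ with $\xi\times v\not\equiv0$. Take
\[
H=t^{-1}e^{-it\lambda}\mu_0^{-1}(\xi\times v),\qquad E=-t^{-2}e^{-it\lambda}\lambda\mathfrak m\,v .
\]
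The terms of order $t^{-1}$ in $Z$ cancel, and every term on the right of \eqref{residual} is $O(t^{-2})$. The leading amplitude of $X$ is $-ia^{-1}\big(\xi\times\mu_0^{-1}(\xi\times v)\big)$, which is not identically zero.

\emph{Magnetic resonance.} The real matrix
\[
(e,h)\mapsto\big(a^{-1}(\xi\times h),\,-b^{-1}(\xi\times e)\big)
\]
is nonzero and symmetric for the inner product $\operatorname{diag}(a,b)$. On a smaller ball its eigenvalues have constant multiplicities. There it has a smooth nonzero real eigenvalue $1/(2\vartheta)$ and a smooth eigenvector $(e,h)$, which we multiply by a cut-off function. Take
\[
(E,H)=t^{-1+i\vartheta}e^{-it\lambda}(e,h).
\]
The leading term of $X$ is $-it^{i\vartheta}e^{-it\lambda}e/(2\vartheta)$, and $\partial X-E/2=O(t^{-2}\log t)$. The same holds for $Y$, with $h$ and $H$ in place of $e$ and $E$. So \eqref{residual} gives \eqref{approx}. \qed

\begin{Rem}
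Some regularity is needed in Theorem \ref{thm:nec}. Suppose that $\mu$ is lossy and that the undamped frequencies take finitely many values, as in a composite material. Near any real $s\ne0$ we still have $\|E\|^2+\|H\|^2\lesssim\Gamma$, and \eqref{osc} gives $|\omega-s|^2\|U\|^2\lesssim\Gamma$. So Proposition \ref{pro:res} holds with $n_s=2$ at these values and their opposites, and all solutions in $\cH_\perp$ tend to zero.
\end{Rem}

\appendix
\section{Two elliptic lemmas}

\begin{Lem}\label{lem:beta}
Let $\kappa$ be elliptic. Then $\beta(\kappa)>-1/2$. If $\kappa$ is real and symmetric, then $0<\beta(\kappa)\le1$. If $\kappa$ is constant, or smooth and periodic, then $\beta(\kappa)\ge1$.
\end{Lem}
\begin{proof}
The Caccioppoli and Poincar\'e inequalities give $\|\nabla\phi\|_{B_r}\lesssim\|\nabla\phi\|_{B_{2r}\setminus B_r}$. Hence $\|\nabla\phi\|_{B_r}\le c\|\nabla\phi\|_{B_{2r}}$ with $c<1$, and iteration proves the first claim.

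For real $\kappa$, the De Giorgi--Nash H\"older estimate \cite[Chapter 8]{GT} and the same two inequalities give $\beta(\kappa)>0$. The last claim is the scale invariant interior Lipschitz estimate, due to \cite{AL} for periodic systems.

For the upper bound, recall that a real symmetric $\kappa$ has a fundamental solution $\phi$ comparable to $|x|^{-1}$ \cite{LSW}. Integrating along rays, we get $\int_{R<|x|<CR}|\nabla\phi|^2\gtrsim R^{-1}$ for a large fixed $C$. If \eqref{DG} holds, then by Caccioppoli's inequality each unit ball centred in this annulus contributes $\lesssim R^{-2\beta-2}$. Thus $R^{-1}\lesssim R^{1-2\beta}$, that is, $\beta\le1$.
\end{proof}

\begin{Lem}\label{lem:morrey}
Let $\kappa$ be elliptic and $0<\sigma<\beta(\kappa)+1/2$. Suppose that $\dv(\kappa G+f)=0$ in $B_R$, that $\|G\|_{B_R}\le\Lambda$, and that
\[
\rho\|\curl G\|_{B_\rho}+\|f\|_{B_\rho}\le\Lambda(\rho/R)^\sigma\qquad(1\le\rho\le R).
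\]
Then $\|G\|_{B_r}\lesssim\Lambda(r/R)^\sigma$ for $1\le r\le R$, uniformly in the common centre of the balls.
\end{Lem}
\begin{proof}
We use Campanato's comparison argument. The Helmholtz decomposition in $B_\rho$ gives $G=\nabla u+G'$ with $\|G'\|_{B_\rho}\lesssim\rho\|\curl G\|_{B_\rho}$ \cite[Section I.3]{GR}. Let $\phi\in u+H^1_0(B_\rho)$ solve $\dv\kappa\nabla\phi=0$. By ellipticity,
\[
\|\nabla(u-\phi)\|_{B_\rho}\lesssim\|G'\|_{B_\rho}+\|f\|_{B_\rho}.
\]
Fix $\sigma'$ with $\sigma<\sigma'<\beta(\kappa)+1/2$. Applying \eqref{DG} to $\phi$, we obtain
\[
\|G\|_{B_r}\le C(r/\rho)^{\sigma'}\|G\|_{B_\rho}+C\Lambda(\rho/R)^\sigma,\qquad1\le r\le\rho\le R .
\]
Choose $\delta\in(0,1)$ with $C\delta^{\sigma'}\le\delta^\sigma/2$, and iterate along the radii $\delta^jR$.
\end{proof}

\end{document}
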